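# Quantum phase classification from two copies via partitioned hypothesis testing

Claude

*Autonomous unpublished manuscript*

## Abstract

Identifying the phase of a many-body state is a hypothesis test between two large families of states. Tanji, Yano and Yamamoto proposed testing small subsystems and taking a majority vote, and found numerically that the error falls as the system grows. We construct a partitioned test for which this decrease can be proved uniformly over a phase. It needs no training data and no translation invariance, and it applies single-qubit Pauli measurements to two copies of the state. On $L$ qubits, it separates the toric code phase from the trivial phase, under arbitrary unknown circuits of fixed range $r$, with error $e^{-\Omega(L)}$. The same holds for the trivial, ferromagnetic and symmetry-protected phases of the cluster-Ising chain. Two copies are optimal, since one copy is no better than guessing. For topological order, we also show that the size $L_*$ at which two copies become sufficient satisfies $\log\log L_*=\Theta(r^2)$, even when collective measurements are allowed. The main ingredient is a quadratic order parameter whose sign no circuit of range $r$ can change.

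## Introduction

Two pure states belong to the same phase when a shallow local circuit, symmetric where appropriate, connects them [2]. A classifier for a whole phase must therefore tolerate an unknown circuit. Huang, Kueng, Torlai, Albert and Preskill showed that no observable can do this for topological phases [3, Proposition 1]. They noted that their argument leaves open functions of higher degree, starting with the quadratic ones.

The standard nonlinear diagnostic is the topological entanglement entropy [4], but shallow circuits can add spurious contributions to it [5]. These contributions have a definite sign for the von Neumann entropy [6], and diagnostics that avoid them are known [7]. Those results do not give a test on a fixed number of copies. General rigorous procedures reconstruct reduced states on patches as wide as the circuit range $r$ [8], at a cost in copies that grows exponentially with $r$. Conversely, shallow random circuits hide the phase when the system size is small compared with an exponential of the patch size [9].

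Tanji, Yano and Yamamoto [1] treat the system size as a resource. They learn a Neyman–Pearson test for each subsystem by partial tomography and combine the outcomes by majority vote. With 600 or 2,400 training copies, they obtain good numerical performance on cluster-Ising and toric code ground states. They also prove that the mean of $M$ votes has variance $O(1/M)$ under exponential clustering. This does not bound the error, because it does not show that the votes favor the correct label.

In this work we construct votes that favor the correct label on every state of the phase. This gives three results.

1. A quadratic function of a bounded-size reduced state separates the toric code phase from the trivial phase. This settles the quadratic case left open in Ref. [3] for these phases.
2. Exactly two copies are needed for each of the three pairs of phases considered in Ref. [1], and the error is then exponentially small in $L$.
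3. For topological order, the system size required by two copies is doubly exponential in $r^2$. The lower bound is exponentially larger than the one supplied by the random-circuit constructions of Ref. [9].

The closest earlier technique is due to Liang and Qian [10]. They distinguish two $\mathbb Z_3^3$ symmetry-protected phases from repeated four-copy experiments. Their random local gates occasionally undo the unknown circuit, and they show that these events survive reweighting by a replica overlap. Proposition 2 below uses that mechanism. The comparison of anyon sectors on an annulus follows Ref. [6]. To our knowledge, the quadratic inequality of Proposition 1, the resulting two-copy test, and Theorem 3 are new. For the symmetry-protected chain, we use the known partial time-reversal invariant [11].

## Methods

Let $\mathcal P_0$ and $\mathcal P_1$ be families of pure states on $L$ qubits. A test on $n$ copies is a POVM $\{S,I-S\}$, where $S$ selects label 0. Its worst-case Type-I and Type-II errors are

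$$
\alpha_n=\sup_{\psi\in\mathcal P_0}\operatorname{Tr}[(I-S)\psi^{\otimes n}],\qquad
\beta_n=\sup_{\psi\in\mathcal P_1}\operatorname{Tr}[S\psi^{\otimes n}].
$$

We write $\varepsilon_n=\inf_S\max(\alpha_n,\beta_n)$.

A *quadratic witness with margin $\gamma$* on a block $B$ of $k$ qubits is a function

$$
f(\rho)=\sum_Q a_Q\,[\operatorname{Tr}(Q\rho)]^2,\qquad -1\le a_Q\le1, \tag{1}
$$

that is at most $-\gamma$ on the reduced states of $\mathcal P_0$ and at least $\gamma$ on those of $\mathcal P_1$. Here $Q$ runs over the Pauli strings on $B$, and $|Q|$ denotes the weight of $Q$.

Given such a witness, the test proceeds as follows.

1. Choose $M$ well-separated translates of $B$.
2. Draw a uniformly random Pauli basis for each qubit. Measure both copies in these same bases, obtaining outcomes $o_i,o_i'\in\{\pm1\}$.
3. On block $j$, compute
$$
\hat f_j=\sum_{Q\text{ measured}}3^{|Q|}a_Q\prod_{i\in\operatorname{supp}Q}o_io_i',
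$$
where the sum covers the strings that agree with the chosen bases on their support.
4. Let block $j$ vote for label 1 with probability $(1+4^{-k}\hat f_j)/2$, and output the majority.

The two copies can be prepared and measured one after the other.

## Analytical results

### Model and settings

Distances are measured in the maximum norm, and $A^{+s}$ is the set of sites within distance $s$ of $A$. A *chain* in a circuit is a time-ordered sequence of one or more gates in which consecutive gates share a site. A circuit has *range $r$* if the sites of every chain form a set of diameter at most $r$. For example, a nearest-neighbor circuit of depth $r$ has range $r$. Ranges add under composition and are preserved by inversion. Conjugation by a range-$r$ circuit enlarges supports by at most $r$.

**Trivial vs. topological.** Consider the $N\times N$ torus with one qubit per edge, so that $L=2N^2$. Each vertex is a site holding its rightward and upward edges. The toric code [12] has $X$-type plaquette stabilizers and $Z$-type star stabilizers. With $U$ running over all range-$r$ circuits, define

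$$
\mathcal P_0=\{U|0\rangle^{\otimes L}\},\qquad
\mathcal P_1=\{U|\phi\rangle:\ \phi\text{ is a toric code ground state}\}.
$$

**Trivial, FM and SPT.** Consider a ring of even length $L$. The cluster-Ising Hamiltonian is real and commutes with $\mathsf P=\prod_iX_i$. We call a gate *symmetric* if it has these two properties. The three families are obtained by applying range-$r$ circuits of symmetric gates to the following reference states:

- trivial: $|+\rangle^{\otimes L}$;
- ferromagnetic (FM): any unit vector in the span of $|0\rangle^{\otimes L}$ and $|1\rangle^{\otimes L}$;
- symmetry-protected topological (SPT): the cluster state $\prod_iCZ_{i,i+1}|+\rangle^{\otimes L}$.

Below, $c$, $C$ and $r_0$ are positive absolute constants. All proofs are in the Appendix.

### Error probabilities

**Theorem 1 (Trivial vs. topological).** For all $r\ge1$ and $N\ge2$:

(i) $\varepsilon_1=1/2$.

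(ii) The test of the Methods section, with an explicit witness depending only on $r$, achieves
$$
\alpha_2,\beta_2\le2e^{-L/\Lambda_r},\qquad \Lambda_r=\exp(2^{Cr^2}).
$$

(iii) $\varepsilon_2\ge2^{-L}$.

Thus $-\log\varepsilon_2=\Theta(L)$ at fixed $r$. Part (i) is the argument of Ref. [3], and part (iii) follows from the Helstrom bound. The content is part (ii).

The witness examines the reduced state on a long annulus with many marked cuts. It asks what fraction of the purity comes from Pauli strings that meet every cut. An anyon keeps this fraction bounded below, however many cuts there are. In a trivial state, random local gates drive the purity-weighted average of this fraction to zero. These gates serve only to define the coefficients $a_Q$ and are never applied in the experiment.

**Theorem 2 (Trivial, FM and SPT).** Let $r\ge2$. For any two of the three families, $\varepsilon_1=1/2$, whereas the test of the Methods section achieves
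$$
\alpha_2,\beta_2\le4\exp(-2^{-Cr}L).
$$

Proposition 3 extends the two-copy tests for chains to ground states along uniformly gapped symmetric paths, with error $O(1/L)$.

The tests also tolerate independent single-qubit depolarizing noise of any known strength $p<1$. Replacing $a_Q$ by $(1-p)^{2(k-|Q|)}a_Q$ gives a witness for the noisy states with margin $(1-p)^{2k}\gamma$.

### Training costs

No training copies are used. The coefficients are computed once from $r$, and the classical processing time is $O(L)$ at fixed $r$.

The classifier of Ref. [1] uses the positive part of $\bar\rho_j^{\otimes n}-e^{na}\bar\sigma_j^{\otimes n}$, where $\bar\rho_j$ and $\bar\sigma_j$ are class averages of reduced states. Suppose the trivial and topological training ensembles are invariant under single-qubit rotations. Both averages are then maximally mixed, so even with exact tomography that test is constant, for every block size and every $n$. The phase information survives in the average of $\rho_j\otimes\rho_j$, which Eq. (1) probes. This is consistent with the numerical results of Ref. [1], whose states come from a two-parameter family in a fixed local basis.

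### Scalability

The scale $\Lambda_r$ is very large, but its form cannot be improved.

**Theorem 3 (Necessary system size).** In the trivial vs. topological problem, if $r\ge r_0$ and $L\le\exp(2^{cr^2})$, then
$$
\varepsilon_2\ge\tfrac12-2^{-cr^2}.
$$

This bound applies to every joint measurement on both copies of the whole system. Let $L_*(r)$ be the smallest size beyond which $\varepsilon_2\le1/3$ always holds. Theorems 1 and 3 give

$$
\log\log L_*(r)=\Theta(r^2).
$$

In contrast, Theorem 2 shows that $2^{O(r)}$ qubits suffice for the chain.

The range need not be known in advance. Run the test with the largest $r$ satisfying $2^{Cr^2}\le\sqrt{\ln L}$. This one sequence of tests has error at most $\exp(-L^{1-o(1)})$ for every fixed circuit range.

## Summary and discussion

We have shown that a majority vote over bounded subsystems classifies entire circuit-defined phases, including topological order, with exponentially small error. The test uses the minimum possible number of copies. For the toric code, the order of the error exponent and the doubly exponential size threshold are also optimal.

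These are worst-case analytical results, and no simulations are reported. The two-dimensional test is not a practical replacement for trained classifiers on small systems, and Theorem 3 shows that any two-copy test with this guarantee needs enormous systems at large $r$. Our two-dimensional proof also requires a strict light cone, so it does not cover the exact ground states of the toric code in a magnetic field. It remains open whether two copies suffice in the presence of such tails, and whether a larger constant number of copies lowers the size threshold.

## Appendix A. Majority vote

The estimator $\hat f_j$ is of the standard randomized-measurement type [13].

**Lemma 1.** Suppose the two measured systems are in the state $\rho\otimes\rho'$, and that the reduced states of $\rho$ and $\rho'$ on the $M$ blocks are products over the blocks. Suppose that $\sum_Qa_Q\langle Q\rangle_\rho\langle Q\rangle_{\rho'}\ge\gamma$ on every block. Then the test fails to output 1 with probability at most $\exp(-M\gamma^216^{-k}/2)$. The same holds for label 0 if the sums are at most $-\gamma$.

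*Proof.* Each subset of a block supports exactly one measured string. Hence $|\hat f_j|\le\sum_{A\subseteq B}3^{|A|}=4^k$, where $A$ runs over sets of qubits, and the votes are well defined.

A string $Q$ is measured with probability $3^{-|Q|}$, and the two systems give independent outcomes once the bases are fixed. Therefore
$$
\mathbb E\hat f_j=\sum_Qa_Q\langle Q\rangle_\rho\langle Q\rangle_{\rho'}.
$$
The votes are independent, and each is correct with probability at least $(1+\gamma4^{-k})/2$. Hoeffding's inequality gives the claim. ∎

## Appendix B. Witness for topological order

### B.1 Construction

Set
$$
w=17r,\qquad d=4^{(36r+1)^2},\qquad m=d^{3253},\qquad b=37r(m+1).
$$
The constants are not optimized. We use the following regions.

- The block is $B=[-2b,2b]^2$. It contains $k=2(4b+1)^2=2^{O(r^2)}$ qubits.
- The loop is $\mathcal C=\{x:\|x\|_\infty=b\}$, and the annulus is $R=\mathcal C^{+w}$.
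- For $1\le i\le m$, the cut $K_i\subset R$ is the square of radius $w$ centered at $(37ri,b)$.
- The window around it is $W_i=K_i^{+r}$. The windows are disjoint, and each has Hilbert space dimension $d$.

Cover each window by a grid of at most $19^2=361$ tiles of side $2r$. Color the tiles $1,\dots,4$ by the parities of their grid coordinates. The *patch* of a tile is its $r$-neighborhood intersected with the window. Patches of equal color are disjoint.

Let $V_i$ apply independent Haar-random unitaries to the patches of $W_i$, in order of color. The circuit $V=\bigotimes_iV_i$ has range at most $16r$.

For an operator $\sigma$ on $R$, define
$$
\mathcal E_i(\sigma)=\operatorname{Tr}_{K_i}\sigma\otimes\frac{I_{K_i}}{\dim K_i},\qquad
\Pi=\prod_{i=1}^m(\mathrm{id}-\mathcal E_i).
$$
The maps $\mathcal E_i$ are commuting orthogonal projections for the Hilbert–Schmidt inner product, so $\Pi$ is an orthogonal projection too. For Hermitian $\rho$ on $B$, put $\sigma_V=\operatorname{Tr}_{B\setminus R}(V\rho V^\dagger)$ and

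$$
f(\rho)=\mathbb E_V\left[\|\Pi\sigma_V\|_2^2-\frac{\|\sigma_V\|_2^2}{4d^2}\right]. \tag{2}
$$

This quadratic form is invariant under single-qubit unitaries. Inside a window, the first Haar gate acting on the qubit absorbs the unitary. Outside the windows, it changes neither norm. Invariance under Pauli conjugation makes $f$ diagonal in the Pauli basis, with $a_Q=f(Q/2^k)$. Since $\|\sigma_V\|_2\le\|\rho\|_1$, we have $|a_Q|\le1$. Thus $f$ has the form (1).

### B.2 Three lemmas

**Lemma 2.** Suppose two density matrices agree after tracing out a set of qubits of dimension at most $d$. Then their purities differ by a factor of at most $d^2$.

*Proof.* Let the traced system have dimension $D$, and let $\tau_A$ be the remaining marginal of $\tau$. Summing over the Pauli strings on the traced system gives
$$
D\|\tau_A\|_2^2=\sum_Q\operatorname{Tr}(\tau Q\tau Q).
$$
Each of the $D^2$ terms lies in $[0,\|\tau\|_2^2]$, and the identity term equals $\|\tau\|_2^2$. Hence $\|\tau_A\|_2^2/D\le\|\tau\|_2^2\le D\|\tau_A\|_2^2$. ∎

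**Lemma 3.** Every range-$r$ circuit supported in $W_i$ equals $V_i$ for some choice of the patch unitaries.

*Proof.* For a gate $g$, let $F(g)$ be the union of the supports of all chains starting at $g$. Give $g$ the least color of a tile meeting $F(g)$. By the range condition, $g$ lies in the patch of such a tile.

If $g$ acts before an overlapping gate $g'$, then $F(g)\supseteq F(g')$, so the color of $g$ is at most that of $g'$. Sorting the gates by color, while keeping their order within each color, therefore preserves the circuit. Finally, multiply together the gates assigned to each patch. ∎

**Lemma 4.** Let $u_*$ be a unitary of dimension at most $d$. There is a distribution of unitaries $u$ with $\Pr(u=u_*)\ge d^{-9}$ for which $\mathbb E[u^{\otimes2}\otimes\bar u^{\otimes2}]$ equals its Haar value.

*Proof.* By Carathéodory's theorem, the Haar average is a convex combination of at most $2d^8+1\le d^9$ matrices of this form. One of them has weight at least $d^{-9}$. Left multiplication by a fixed unitary moves that point to $u_*$ and preserves the Haar average. ∎

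### B.3 The topological side

The following assumption describes an anyon: the loop detects it, but the cut annulus does not.

**Assumption 1.** For the reference state $\phi$, there is a state $\phi'$ such that:

(a) the reduced states of $\phi$ and $\phi'$ on $\mathcal C$ have orthogonal supports;

(b) their reduced states on $(R\setminus K_i)^{+w}$ agree for every $i$.

Every toric code ground state satisfies this assumption. Let $Z^{(i)}$ be the product of $Z$ operators along a dual path that starts at the plaquette at the origin, runs right to column $37ri$, rises to height $b+3w$, and returns left to column 0. This path stays farther than $w$ from $R\setminus K_i$.

Any two of these paths differ by a contractible dual cycle, whose operator is a stabilizer. Thus $|\phi'\rangle=Z^{(i)}|\phi\rangle$ is independent of $i$, which proves (b). The product of $X$ operators around $\mathcal C$ stabilizes $\phi$ and anticommutes with $Z^{(i)}$, which proves (a).

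**Proposition 1.** Let $\phi$ satisfy Assumption 1, and let $\rho$ be the reduced state of $U|\phi\rangle$ on $B$, where $U$ has range $r$. For every value of $V$,
$$
\|\Pi\sigma_V\|_2^2\ge\frac{\|\sigma_V\|_2^2}{1+d^2}.
$$

*Proof.* Write $\sigma=\sigma_V$, and let $\sigma'$ be the corresponding state obtained from $\phi'$. The circuit $VU$ has range at most $w$. It maps the projector separating the states in (a) to a projector supported in $R$, so $\operatorname{Tr}(\sigma\sigma')=0$.

By (b), $\sigma$ and $\sigma'$ agree on $R\setminus K_i$ for every $i$. Consequently $\Pi(\sigma-\sigma')=\sigma-\sigma'$, and Lemma 2 gives $\|\sigma'\|_2^2\le d^2\|\sigma\|_2^2$. By Cauchy–Schwarz,
$$
\|\sigma\|_2^2
=\langle\sigma,\sigma-\sigma'\rangle
=\langle\Pi\sigma,\sigma-\sigma'\rangle
\le\|\Pi\sigma\|_2\sqrt{1+d^2}\,\|\sigma\|_2.\qquad∎
$$

This proof uses no stabilizer structure, and its bound is independent of the number of cuts.

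### B.4 The trivial side

**Proposition 2.** Let $\rho$ be the reduced state of $U|0\rangle^{\otimes L}$ on $B$, where $U$ has range $r$. Then
$$
\mathbb E_V\|\Pi\sigma_V\|_2^2\le\frac1{8d^2}\,\mathbb E_V\|\sigma_V\|_2^2.
$$

*Proof.* Let $U_i$ consist of the gates of $U$ that touch $K_i$, together with all their successors along chains. It has range $r$ and is supported in $W_i$. These gates can be moved to the end of $U$, and no remaining gate touches $K_i$. Hence $U_i^\dagger U|0\rangle^{\otimes L}$ has the factor $|0\cdots0\rangle$ on $K_i$.

By Lemma 3, some choice of patch unitaries gives $V_i=U_i^\dagger$. Both squared norms in the statement have degree two in each patch unitary and degree two in its conjugate. We may therefore replace each Haar distribution by the one from Lemma 4, without changing either expectation. The windows remain independent, and the indicator $\xi_i$ of the event $V_i=U_i^\dagger$ now satisfies
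$$
\Pr(\xi_i=1)\ge p:=d^{-9\cdot361}=d^{-3249}.
$$

When $\xi_i=1$, the state $\sigma_V$ has a pure factor on $K_i$, whatever happens in the other windows. Applying $\mathrm{id}-\mathcal E_i$ multiplies the squared norm of that factor by $1-1/\dim K_i\le1-1/d$. The other projections cannot increase the norm. With $P(V)=\|\sigma_V\|_2^2$, this gives
$$
\|\Pi\sigma_V\|_2^2\le P(V)\prod_{i=1}^m(1-\xi_i/d). \tag{3}
$$

Changing $V_i$ leaves the marginal on $R\setminus W_i$ fixed. By Lemma 2, it changes $P(V)$ by a factor of at most $d^2$. With the other windows fixed, we thus have $\mathbb E_{V_i}[\xi_iP]\ge pd^{-2}\,\mathbb E_{V_i}P$, and so
$$
\mathbb E_{V_i}[(1-\xi_i/d)P]\le(1-pd^{-3})\,\mathbb E_{V_i}P.
$$
Applying this to the factors in Eq. (3), one at a time, bounds the ratio of the two expectations by
$$
(1-d^{-3252})^m\le e^{-d}\le\frac1{8d^2}.\qquad∎
$$

### B.5 Proof of Theorem 1

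(i) Both families are invariant under single-qubit Pauli operators. Averaging any state over these operators gives $I/2^L$, so $\alpha_1+\beta_1\ge1$. A fair coin attains $1/2$.

(ii) We have $\|\sigma_V\|_2^2\ge2^{-k}$ and $8d^2\le2^k$. Propositions 1 and 2 therefore show that Eq. (2) is a witness with margin $\gamma=4^{-k}$.

If $N\ge5b$, place blocks on a grid of spacing $5b$. There are $M=\lfloor N/5b\rfloor^2\ge L/(7k)$ of them. Their $r$-neighborhoods are contractible squares, and no stabilizer generator meets two of these squares.

The reduced state on the blocks is a product. For $\mathcal P_0$, this follows from the disjoint light cones. For $\mathcal P_1$, it suffices to check that $\langle\prod_jQ_j\rangle_\phi=\prod_j\langle Q_j\rangle_\phi$ for Pauli strings $Q_j$ in the enlarged squares. If some $Q_j$ anticommutes with a generator, both sides vanish. Otherwise each $Q_j$ is a stabilizer up to sign, because its square is contractible, and the two sides again agree.

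Lemma 1 now bounds both errors by $\exp[-L/(14k\,256^k)]$, and $14k\,256^k\le\exp(2^{Cr^2})$. If $N<5b$, the claimed bound exceeds one and holds trivially.

(iii) The uniform superposition of null-homologous cycles is a ground state whose squared overlap with $|0\rangle^{\otimes L}$ is $2^{1-N^2}$. For two copies, the squared overlap is $F=4\cdot2^{-L}$. The Helstrom bound gives $\varepsilon_2\ge(1-\sqrt{1-F})/2\ge2^{-L}$. ∎

## Appendix C. Lower bound on the system size

We write the second moment of a topological ensemble exactly as a signed combination of second moments of trivial ensembles. We then show that the negative coefficients have very little total weight.

### C.1 The ensembles

Let $s$ be a large integer, and set $t=\lfloor s^2/8\rfloor$ and $q=2^t$. If $N<3s$, a single gate of range $3s$ prepares any state, so the families coincide at that range. Otherwise put $h=\lfloor N/s\rfloor\ge3$, and divide the torus into $h\times h$ rectangular cells with side lengths in $[s,2s]$. Let $\Gamma$ be the periodic square lattice of cells, $E$ its edge set, and $\mathcal Z\subset\mathbb F_2^E$ its cycle space.

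We first coarse-grain the toric code, as in Ref. [14]. Start from the ground state that superposes all lattice cycles uniformly, and apply three stages of gates.

1. Fix the values of the edges joining different cells. The star constraints in a cell are solvable exactly when its incident values have even parity, and the number of solutions is then constant. A unitary controlled on these values can therefore reset the interior edges of the cell to zero.
2. The amplitudes now depend only on the parity $z_e$ of each bundle of edges between adjacent cells. Map the uniform superposition of parity $z_e$ on that bundle to $|z_e0\cdots0\rangle$.
3. Apply a CNOT so that both cells adjacent to $e$ hold $z_e$.

The result is
$$
|\Phi\rangle\propto\sum_{z\in\mathcal Z}\bigotimes_{e\in E}|z_ez_e\rangle,
$$
with at least $2s^2-4\ge8t$ further qubits per cell in the state $|0\rangle$.

Let $\psi$ be $\Phi$ with $t-1$ Bell pairs added across every edge of $\Gamma$. For $\eta\subseteq E$, let $\chi_\eta$ be the all-zero state with $2t$ Bell pairs added across every edge outside $\eta$. Finally, apply a product $G$ of independent Haar unitaries on the cells, and write
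$$
\mathcal T(\rho)=\mathbb E_G\,(G\rho G^\dagger)^{\otimes2}.
$$

Each stage consists of commuting gates of diameter $O(s)$, each overlapping boundedly many others. It can thus be arranged in a bounded number of layers. There is therefore an absolute constant $c_1\ge3$ such that $G|\psi\rangle\in\mathcal P_1$ and $G|\chi_\eta\rangle\in\mathcal P_0$ whenever $r\ge c_1s$.

### C.2 An exact signed identity

Let $A$ be a union of cells, with edge boundary $\partial A\subseteq E$. Once the values on $\partial A$ are fixed, the parity constraints on the two sides are independent. Both sides hold these values, so they label a Schmidt decomposition of $\Phi$. They are uniformly distributed on a linear subspace, and hence
$$
\operatorname{Tr}\Phi_A^2=\Pr_{z\in\mathcal Z}(z|_{\partial A}=0).
$$
With $\zeta_e=(-1)^{z_e}$, it follows that
$$
\operatorname{Tr}\psi_A^2=\mathbb E_z\prod_{e\in\partial A}\frac{1+\zeta_e}{q},\qquad
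\operatorname{Tr}(\chi_\eta)_A^2=q^{-2|\partial A\setminus\eta|}.
$$

For $\zeta=\pm1$, define
$$
u_\zeta=\frac{(1+\zeta)q-1}{q^2-1},\qquad
\nu(\eta)=\mathbb E_z\prod_{e\in\eta}u_{\zeta_e}\prod_{e\notin\eta}(1-u_{\zeta_e}).
$$
Then $\sum_\eta\nu(\eta)=1$. Since $u_\zeta+(1-u_\zeta)q^{-2}=(1+\zeta)/q$, summing edge by edge gives
$$
\operatorname{Tr}\psi_A^2=\sum_\eta\nu(\eta)\operatorname{Tr}(\chi_\eta)_A^2
$$
for every $A$.

The operator $\mathcal T(\rho)$ is the orthogonal projection of $\rho^{\otimes2}$ onto the span of the swaps of unions of cells. It is therefore a linear function of these purities, and
$$
\mathcal T(\psi)=\sum_\eta\nu(\eta)\,\mathcal T(\chi_\eta). \tag{4}
$$

### C.3 The negative weight

Because $u_{-1}<0$, the measure $\nu$ need not be positive. It resembles a subcritical random-cluster measure, and we control it by an induction of the kind used for polymer models [15].

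**Lemma 5.** If $q$ is sufficiently large and $L\le2^{q/800}$, then
$$
\nu^-:=\sum_\eta\max(0,-\nu(\eta))\le1/q.
$$

*Proof.* Identify $E$ with the edge set of the dual $h\times h$ torus. A uniform $z\in\mathcal Z$ is represented by $\zeta_{xy}=J_{xy}\omega_x\omega_y$. Here the $\omega_x$ are independent uniform signs, and $J$ is chosen uniformly from representatives of the four homology classes. Let $\nu_J$ denote $\nu$ with $J$ fixed.

Set
$$
\ell=\min(h-1,\lfloor q/400\rfloor),\quad
\delta=\frac1{2q-1},\quad
\kappa=\frac1{q-1},\quad
\Delta=4(\ell+1).
$$
Then $u_{-1}=-\delta u_{+1}$ and $1-u_\zeta=\frac q{q+1}(1-\kappa\zeta)$. Also $\delta\ell\le1/4$ and $\kappa\Delta\le1/40$.

The *clusters* of $\eta$ are its connected components on the dual torus, including isolated vertices. Call $\eta$ *good* if every cluster has at most $\ell$ edges.

*Step 1: measures on clusters.* Fix $J$ and a good $\eta$. Every cycle in $\eta$ has fewer than $h$ edges and is contractible, so the product of $J$ around it is 1. After a change of the signs $\omega_x$, we may assume $J=1$ on $\eta$.

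On each cluster, weight a spin configuration by $(-\delta)^j$, where $j$ counts the edges of the cluster whose endpoints disagree. The set of these edges determines the configuration up to a global sign. The two constant configurations contribute 2, and the others have total absolute weight at most $2[(1+\delta)^\ell-1]\le2/3$. The total weight is thus positive, and normalizing it to one gives a signed measure of total variation at most 2.

Let $\langle\cdot\rangle$ denote integration against the product of these measures. For $D\subseteq E\setminus\eta$, put
$$
g_D=\prod_{e\in D}(1-\kappa\zeta_e),\qquad Z(D)=\langle g_D\rangle.
$$
Then $\nu_J(\eta)$ is a positive multiple of $Z(E\setminus\eta)$.

*Step 2: induction.* We claim that, for every function $F$ of at most $a$ clusters,
$$
Z(D)>0,\qquad|\langle Fg_D\rangle|\le3^a\|F\|_\infty Z(D). \tag{5}
$$
This is clear for $D=\varnothing$. Assume it for all proper subsets of $D$. For $D'\subsetneq D$ and $e\in D\setminus D'$,
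$$
Z(D'\cup\{e\})=Z(D')-\kappa\langle\zeta_eg_{D'}\rangle\ge(1-9\kappa)Z(D'). \tag{6}
$$
In particular, $Z(D)>0$.

Let $D_F$ be the set of edges of $D$ touching the clusters on which $F$ depends. It has at most $a\Delta$ elements. If it is empty, the integral factorizes and Eq. (5) follows. Otherwise expand
$$
g_{D_F}=\sum_{H\subseteq D_F}(-\kappa)^{|H|}\prod_{e\in H}\zeta_e.
$$
Integrating $F\prod_{e\in H}\zeta_e$ over the clusters of $F$ leaves a function of at most $|H|$ other clusters, bounded by $2^a\|F\|_\infty$. The induction hypothesis for $D\setminus D_F$, followed by Eq. (6), gives
$$
|\langle Fg_D\rangle|
\le2^a\|F\|_\infty(1+3\kappa)^{|D_F|}Z(D\setminus D_F)
\le2^a\|F\|_\infty\Big(\frac{1+3\kappa}{1-9\kappa}\Big)^{a\Delta}Z(D).
$$
Since $\kappa\Delta\le1/40$, we have $\big(\frac{1+3\kappa}{1-9\kappa}\big)^\Delta\le e^{13/40}<3/2$. This proves Eq. (5), and hence $\nu_J(\eta)>0$ for every good $\eta$.

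*Step 3: large clusters.* Every set that is not good is uniquely of the form $\eta\cup\lambda$, where $\lambda$ is the union of its clusters with more than $\ell$ edges and $\eta$ is the good remainder. Apply Eq. (5) for this $\eta$, with $D=E\setminus\eta$ and
$$
F=\prod_{e\in\lambda}\frac{u_{\zeta_e}}{1-u_{\zeta_e}}.
$$
This function involves at most $2|\lambda|$ clusters and satisfies $\|F\|_\infty\le(3/q)^{|\lambda|}$. Moreover, $\nu_J(\eta\cup\lambda)/\nu_J(\eta)=\langle Fg_D\rangle/Z(D)$. After averaging over $J$, we obtain
$$
|\nu(\eta\cup\lambda)|\le(27/q)^{|\lambda|}\nu(\eta). \tag{7}
$$

A connected set of $j$ edges is traced by a closed walk of length $2j$, so there are at most $h^216^j$ such sets. Therefore $\sum_\lambda(27/q)^{|\lambda|}\le\theta:=e^x-1$, where, for $q\ge864$,
$$
x=h^2\sum_{j>\ell}(432/q)^j\le2h^2(432/q)^{\ell+1}.
$$
If $\ell=h-1$, then $x\le2(1728/q)^h\le2(1728/q)^3$ for large $q$. Otherwise $x\le L2^{-q/400}\le2^{-q/800}$. In both cases $\theta=o(1/q)$.

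Let $g$ be the total weight of the good sets. By Eq. (7), the other sets have total absolute weight at most $\theta g$. Normalization gives $1\ge(1-\theta)g$, and so $\nu^-\le\theta/(1-\theta)\le1/q$. ∎

### C.4 Proof of Theorem 3

For any two-copy test $S$, we have $1-\alpha_2\le\operatorname{Tr}[S\mathcal T(\chi_\eta)]\le1$. Equation (4) then gives
$$
\beta_2\ge\operatorname{Tr}[S\mathcal T(\psi)]\ge(1+\nu^-)(1-\alpha_2)-\nu^-\ge1-\alpha_2-\nu^-.
$$
Choose $s=\lfloor r/c_1\rfloor$, so that $q=2^{\Omega(r^2)}$. By Lemma 5, $\varepsilon_2\ge1/2-1/(2q)$ whenever $L\le2^{q/800}$. This proves the theorem for suitable $c$ and $r_0$. ∎

## Appendix D. One-dimensional phases

### D.1 Proof of Theorem 2

**One copy.** Every product of the operators $X_i$ and $Z_iZ_{i+1}$ is, up to sign, a symmetric circuit of range 2. Averaging over these products removes every Pauli component except $I$ and $\mathsf P$. The trivial, GHZ and cluster states all have $\mathsf P=+1$ for even $L$, so all three average to $(I+\mathsf P)/2^L$. Hence $\varepsilon_1=1/2$.

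**The FM witness.** Take intervals $A,A'$ of $2r+1$ sites, at distance greater than $2r+2$. Define
$$
f_{\rm FM}=\sum_{Q,Q'}\langle QQ'\rangle^2-\tfrac12,
$$
where $Q$ and $Q'$ run over the Pauli strings on $A$ and $A'$ that anticommute with $\mathsf P$. In the trivial and SPT families, $\langle QQ'\rangle=\langle Q\rangle\langle Q'\rangle=0$, so $f_{\rm FM}=-1/2$.

In the FM family, let $i,i'$ be the centers of the intervals. The operators $UZ_iU^\dagger$ and $UZ_{i'}U^\dagger$ are odd under $\mathsf P$ and are supported in $A$ and $A'$. Their Pauli coefficient vectors have unit length, and their product has expectation 1. Cauchy–Schwarz gives $f_{\rm FM}\ge1/2$.

**The SPT witness.** Group the qubits into cells $(2j-1,2j)$. Let $A,A'$ now be adjacent intervals of $2r+6$ sites, each made of whole cells, and put $B=A\cup A'$. Assume that the complement is at least as long as $A$. Following Ref. [11], define
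$$
f_{\rm T}=\operatorname{Tr}\big[\rho_BX_A\rho_B^{T_A}X_A\big],\qquad X_A=\prod_{i\in A}X_i.
$$
This has the form (1), with coefficients $\pm2^{-|B|}$. It is invariant under symmetric unitaries acting within $A$, within $A'$, or within the complement.

We may therefore discard all gates except those that cross one of the three cuts, together with their predecessors along chains. What remains is a product $U_1U_2U_3$, where $U_i$ acts within $r$ sites of cut $i$, and cut 2 separates $A$ from $A'$.

Conjugate by $CZ$ in every cell. This turns $X_A$ into $Y_A$ and $\mathsf P$ into $Y^{\otimes L}$. The reference state becomes a product of dimers $CZ|{++}\rangle$. The dimers lie within cells in the trivial case and between cells in the SPT case. Each dimer is real and is stabilized by $Y\otimes Y$.

Divide the ring into three arcs of whole dimers, each containing one cut and the support of the corresponding transformed $U_i$. The state factorizes as $\chi_1\otimes\chi_2\otimes\chi_3$, so $\rho_B=\tau_1\otimes\chi_2\otimes\tau_3$. By symmetry, every marginal $\tau$ of a factor satisfies $y\tau^Ty=\tau$, where $y$ is the product of $Y$ on its support. The outer factors thus contribute their purities to $f_{\rm T}$.

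Let the middle arc contain $a$ qubits of $A$, with marginal $\tau_2$, and let $y=Y^{\otimes a}$. Writing $|\chi_2\rangle=\sum\Omega_{ij}|i,j\rangle$, so that $\tau_2=\Omega\Omega^\dagger$, and contracting the indices gives
$$
\operatorname{Tr}[\chi_2\,y\chi_2^{T_A}y]=\operatorname{Tr}[y^T\tau_2^Ty\tau_2]=(-1)^a\operatorname{Tr}\tau_2^2.
$$
Hence
$$
f_{\rm T}=(-1)^a\operatorname{Tr}\tau_1^2\,\operatorname{Tr}\tau_2^2\,\operatorname{Tr}\tau_3^2. \tag{8}
$$
The number $a$ is even in the trivial case and odd in the SPT case. Thus $-f_{\rm T}$ is a witness with margin $2^{-|B|}$.

**The vote.** Both witnesses have $k=O(r)$. Place $M=\Omega(L/r)$ cell-aligned blocks with gaps of at least $2r+6$. If none fits, the claimed bound is trivial. Lemma 1 applies directly to the trivial and SPT families.

Two copies of an FM state form a unit superposition of the four vectors $U|x\rangle^{\otimes L}\otimes U|x'\rangle^{\otimes L}$, with $x,x'\in\{0,1\}$. By Cauchy–Schwarz, the error is at most the sum of the errors on these four vectors. Every string in $f_{\rm FM}$ commutes with $\mathsf P$, so it has the same expectation in both branches. Lemma 1 therefore applies to each vector, which completes the proof. ∎

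### D.2 Ground states along gapped paths

Fix a function $\varphi$ that decays faster than every power. Let $U$ be the unit-time evolution generated by $H(t)=\sum_Ih_I(t)$, where $I$ runs over intervals of the ring. Assume that $\|h_I(t)\|\le\varphi(|I|)$, and that each $h_I(t)$ is purely imaginary and commutes with $\mathsf P$.

We use two results from Ref. [16].

- **Spectral flow.** Consider a smooth path of uniformly bounded finite-range interactions with bounded derivatives. A spectral subspace isolated by an $L$-independent gap is transported by an evolution with such decay. The generator is $\int W(\tau)e^{i\tau H_s}\,\partial_sH_s\,e^{-i\tau H_s}d\tau$, with $W$ real and odd. For real, $\mathsf P$-symmetric $H_s$, its local terms can therefore be taken imaginary and $\mathsf P$-symmetric.
- **Quasi-locality.** Evolve an operator $O$ on an interval $I$, for time at most one, under any subset of the terms $h_I$. The result is within $|I|\,\|O\|\,\epsilon(R)$ of its normalized partial trace onto $I^{+R}$. Here $\epsilon$ depends only on $\varphi$ and decays faster than every power.

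**Proposition 3.** Define the three families using these evolutions in place of circuits. With block sizes depending only on $\varphi$, the tests achieve $\alpha_2,\beta_2=O(1/L)$.

*Proof.* Truncation by partial trace preserves parity, commutes with complex conjugation, and does not increase norms. For $f_{\rm FM}$, take $A,A'$ of radius $R$ with $(1-2\epsilon(R))^2\ge3/4$. The Cauchy–Schwarz argument, applied to the truncated operators, gives $f_{\rm FM}\ge1/4$ in the FM family. Next choose the separation so large that the sum of squared correlations is at most $1/4$ in the other two families. The margin is then $1/4$.

For $f_{\rm T}$, let $U_0(t)$ be generated by the terms that cross no cut. Collect the other terms into $H_1,H_2,H_3$ according to a cut they cross. The invariant is unchanged by $U_0$, and $U_0^\dagger U$ is generated by $\sum_iU_0^\dagger H_iU_0$. By quasi-locality, each summand is within $\epsilon'(R)$ of its truncation to $R$ sites on either side of its cut, where $\epsilon'$ decreases to zero and depends only on $\varphi$.

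Let $U_i^R$ be the symmetric unitaries generated by these truncations, and take $|A|=|A'|=2R+6$. Then $\|U_0^\dagger U-U_1^RU_2^RU_3^R\|\le3\epsilon'(R)$. Partial transposition preserves the Hilbert–Schmidt norm, so Eq. (8) holds up to $O(\epsilon'(R))$, with an absolute implied constant.

Fix $R_0$ with $\epsilon'(R_0)\le1/4$. For $R\ge R_0$, we have $\|U_i^R-U_i^{R_0}\|\le1/2$. Each vector $\chi_i$ is thus within distance $1/2$ of a vector of Schmidt rank at most $2^{R_0+2}$. Its marginal has weight at least $3/4$ on a subspace of that dimension, so
$$
\operatorname{Tr}\tau_i^2\ge\tfrac9{16}\,2^{-R_0-2}.
$$
This bound is independent of $R$. A sufficiently large fixed $R$ therefore gives a positive margin.

Finally, quasi-locality makes the covariances of the votes summable in the distance between blocks. In the FM case we apply this to each of the four vectors above. As in Theorem 1 of Ref. [1], the mean vote has variance $O(1/M)$. Its bias is now a fixed constant of the correct sign, so Chebyshev's inequality gives error $O(1/L)$. ∎
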